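# Half a derivative suffices: sharp $L^p$ and weak $(1,1)$ bounds for multi-parameter Fourier integral operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, and later Tan and Wang, extended the Seeger–Sogge–Stein theorem to smooth symbols of product type. We show that the same estimates hold under a Hölder condition of order $s>|1/p-1/2|$ in each frequency variable separately. This threshold is sharp, and we find the exact range of admissible orders for every $s\in(0,1]$ and every $p\ne2$. We also prove that these operators are of weak type $(1,1)$ at the critical order $-(n-1)/2$ precisely when $s>1/2$.

## 1. Results

Let $n\ge2$ and
$$Tf(x)=(2\pi)^{-n}\int e^{i\Phi(x,\xi)}\sigma(x,\xi)\hat f(\xi)\,d\xi .$$
The phase $\Phi$ is real, smooth for $\xi\neq0$, and homogeneous of degree one in $\xi$. The symbol vanishes unless $(x,\xi/|\xi|)$ lies in a compact set $\Sigma$ on which $\det\Phi_{x\xi}\ne0$. Write
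$$\gamma=\left|\tfrac1p-\tfrac12\right|,\qquad \langle\xi\rangle=(1+|\xi|^2)^{1/2}.$$

### Previous results

For classical symbols of order $-(n-1)\gamma$, Seeger, Sogge and Stein [SSS] proved $L^p$ boundedness, with $H^1\to L^1$ at $p=1$. Tao [T] proved weak type $(1,1)$ for classical symbols of order $-(n-1)/2$. Cardona and Ruzhansky [CR] treated complex phases.

Wang [W] obtained the bounds of [SSS] under the weaker condition
$$|\partial_\xi^\alpha\partial_x^{\alpha'}\sigma|\le C_{\alpha,\alpha'}\langle\xi\rangle^m\prod_{i=1}^n(1+|\xi_i|)^{-\alpha_i}\quad\text{for all }\alpha,\alpha'.\tag{1.1}$$
See also Tan and Wang [TW1]. In [TW2] they obtained these bounds for symbols on $\mathbb R^{n_1}\times\mathbb R^{n_2}$ satisfying
$$|\partial_{\xi^1}^{\alpha^1}\partial_{\xi^2}^{\alpha^2}\partial_x^{\alpha'}\sigma|\lesssim\langle\xi^1\rangle^{-r_1-|\alpha^1|}\langle\xi^2\rangle^{-r_2-|\alpha^2|},\qquad r_1+r_2=(n-1)\gamma,\quad r_i>(n_i-1)\gamma.\tag{1.2}$$
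These are the strongest results I know for product-type symbols and smooth phases. Cheng [C] studies phases that themselves split as a sum over the factors. That is a different class of operators and is not treated here.

### New results

For $0<s\le1$, let $\mathcal M_s$ be the Banach space of bounded functions on $(\mathbb R\setminus0)^n$ such that
$$|b(\xi_1,\dots,e^u\xi_i,\dots,\xi_n)-b(\xi)|\le C|u|^s\qquad(1\le i\le n,\ u\in\mathbb R).$$
No mixed differences are involved. For $\theta\ge0$, write $\sigma\in\mathcal M_s^{m,\theta}$ if
$$\sigma(x,\xi)=\langle\xi\rangle^m\prod_{i=1}^n\Big(\frac{|\xi|}{|\xi_i|}\Big)^{\theta}\,b(x,\xi),\qquad \sup_x\|\partial_x^\alpha b(x,\cdot)\|_{\mathcal M_s}<\infty\ \text{ for all }\alpha .$$
These classes grow when $m$ or $\theta$ increases or $s$ decreases. The class (1.1) lies in $\mathcal M_1^{m,0}$. The class (1.2) lies in $\mathcal M_1^{-(n-1)\gamma,\theta}$ with $\theta=\max_i r_i/n_i<\gamma$.

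We call $T$ **$p$-bounded** if it maps

- $H^1\to L^1$, for $p=1$;
- $L^p\to L^p$, for $1<p\le2$;
- $L^p(Q)\to L^p$, for $2<p<\infty$;
- $L^\infty(Q)\to BMO$, for $p=\infty$ (defined by duality).

In the last two cases the bound must be uniform over all unit cubes $Q$. The cube appears because a rough symbol gives little decay of the kernel at infinity.

**Theorem A.** *Let $1\le p\le\infty$, $p\ne2$, $0<s\le1$ and $0\le\theta<\gamma$. All operators $T$ with $\sigma\in\mathcal M_s^{m,\theta}$ are $p$-bounded if and only if*
$$\begin{cases}m\le-(n-1)\gamma,& s>\gamma,\\ m<-(n-1)\gamma,& s=\gamma,\\ m\le s-n\gamma,& s<\gamma.\end{cases}$$
*If moreover $\sigma$ is smooth and all $\partial_\xi^\alpha\sigma$ lie in the same class, then $Q$ may be replaced by $\mathbb R^n$.*

The last hypothesis holds for (1.1) and (1.2). Thus Theorem A contains the main theorems of [W], [TW1] and [TW2]; the intermediate exponents follow by interpolation.

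**Theorem B.** *Let $0<s\le1$ and $0\le\theta<1/2$. All operators $T$ with $\sigma\in\mathcal M_s^{m,\theta}$ are of weak type $(1,1)$ if and only if*
$$m\le-\frac{n-1}2\quad\text{and}\quad m<s-\frac n2 .$$
*In particular, operators of order $-(n-1)/2$ with symbols (1.1) or (1.2) are of weak type $(1,1)$.*

To my knowledge, Theorem B is new even for the smooth class (1.1).

The strong bounds do not need any product structure. Let $\mathcal B_{s,\alpha}$ be the space of bounded $b$ such that, for all $\lambda>0$ and all matrices $\Lambda$ with $\|\Lambda-\mathrm{Id}\|\le\frac12$,
$$\|b(\lambda\Lambda\,\cdot)-b(\lambda\,\cdot)\|_{L^2(1\le|\xi|\le2)}\le\begin{cases}C\|\Lambda-\mathrm{Id}\|^\alpha&\text{always},\\ C\|\Lambda-\mathrm{Id}\|^s&\text{if $\Lambda$ is scalar}.\end{cases}$$

**Theorem C.** *Let $\frac12<s\le1$ and $1\le p\le\infty$. Suppose $\sigma=\langle\xi\rangle^{-(n-1)\gamma}b(x,\xi)$, where every $x$-derivative of $b$ is bounded in $\mathcal B_{s,1/2}$ uniformly in $x$. Then $T$ is $p$-bounded.*

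*At $p=1$ this fails for $\mathcal B_{1/2,1/2}$, and for $\mathcal B_{1,\alpha}$ with $\alpha<\frac12$. Weak type $(1,1)$ at order $-(n-1)/2$ fails for $\mathcal B_{1,1/2}$.*

Theorem C covers bounded multipliers satisfying Hörmander's $L^2$-Sobolev condition with $s>1/2$ in place of $s>n/2$. It also covers the indicator of the cone over any subset of $S^{n-1}$ of finite perimeter.

### Methods and credit

The strong bounds come from a Plancherel estimate on sectors whose width is matched to the roughness of the symbol. This builds on the second dyadic decomposition of [SSS], including its version for symbols of type $\rho$, and on the cone decomposition of [W].

For Theorem B we use Tao's idea of factoring through an averaging operator. We prove a quantitative version, using a Gaussian regularization of the kind familiar from Gaussian beam constructions. We apply it on very small cubes and sum with a logarithmic loss.

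## 2. Reductions

Put $d=n-1$. For $\xi_n>0$ write $\xi=t(\omega,1)$. Fix a smooth $\beta\ge0$ supported in $[\frac12,2]$ such that the functions $\beta_j(t)=\beta(2^{-j}t)$ sum to $1$ on $t>0$. Let
$$\Gamma_j=\{2^{j-2}\le t\le2^{j+2},\ |\omega|_\infty\le10\}.$$
We work with Schwartz functions. Sums over $j$ may be truncated, since all bounds are uniform in the truncation.

We use two inequalities for weak $L^1$:
$$\Big\|\sum_i f_i\Big\|_{1,\infty}\le\Big(\sum_i\|f_i\|_{1,\infty}^{1/2}\Big)^2,\qquad \Big\|\sum_{i=1}^Kf_i\Big\|_{1,\infty}\lesssim\log(2+K)\sum_{i=1}^K\|f_i\|_{1,\infty}.\tag{2.1}$$
The first is a union bound. The second is the lemma of Stein and Weiss [SW].

**Low frequencies.** Since $\theta<\frac12$, the symbol is locally in $L^2_\xi$, uniformly in $x$. By Hausdorff–Young, its part in $|\xi|\lesssim1$ maps $L^q\to L^\infty$ for $1\le q\le2$. The output has compact support, so this part is $p$-bounded for every $p$ and bounded on $L^1$. We discard it.

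**Normal form.** Localize near a point $(x_0,\xi_0)\in\Sigma$ by a partition of unity. This preserves all our symbol classes. After permuting and reflecting coordinates, $\xi_0$ is a positive multiple of $(w_0,1)$ with $|w_0|_\infty\le1$.

Take $\nabla_\xi\Phi(x,\xi_0)$ as the new $x$-variable. Near $x_0$ this map agrees with a global bi-Lipschitz diffeomorphism, so it preserves $L^p$, $L^{1,\infty}$ and $BMO$. Now
$$\Phi(x,\xi)=t\phi(x,\omega),\qquad \phi(x,\omega)=x\cdot(\omega,1)+\phi_2(x,\omega),$$
where $\phi_2$ vanishes to second order at $\omega=w_0$.

Multiply $\phi_2$ by a cutoff near $x_0$ and by a cutoff to a sufficiently small ball about $w_0$. This does not change $\Phi$ near $(x_0,\xi_0)$. It makes $\phi_2$ compactly supported, and it gives
$$Y(x,w):=\nabla_\xi\Phi(x,(w,1)),\qquad \|Y_x-\mathrm{Id}\|\le\epsilon_0\quad\text{everywhere},$$
with $\epsilon_0=\epsilon_0(n)$ as small as we like.

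Next expand the localized symbol in a Fourier series in $x$, as Coifman and Meyer do. The coefficients decay rapidly in $\mathcal M_s$ or $\mathcal B_{s,1/2}$. It therefore suffices to treat
$$T_Bf(x)=(2\pi)^{-n}a(x)\int e^{i\Phi(x,\xi)}B(\xi)\hat f(\xi)\,d\xi,\qquad B=t^m\prod_{i\le d}|\omega_i|^{-\theta}\,b(\xi).$$
Here $b$ has norm at most $1$ and is supported in $\{t\ge4,\ |\omega|_\infty\le2\}$, and $\theta=0$ for Theorem C. The function $a$ is supported in a fixed ball $U$. Our bounds involve only finitely many derivatives of $a$, so the Fourier series can be summed, using (2.1) for the weak bound. We write $K_B(x,y)$ for the kernel of $T_B$.

**Geometry.** Define
$$G(x,\omega,w)=\phi(x,\omega)-\phi(x,w)-(\omega-w)\cdot\nabla_\omega\phi(x,w).$$
By homogeneity,
$$\Phi(x,\xi)=\xi\cdot Y(x,w)+tG(x,\omega,w).\tag{2.2}$$
Set
$$h_0=(w,1)\cdot(Y(x,w)-y)=\phi(x,w)-y\cdot(w,1),\qquad h_i=Y_i(x,w)-y_i=\partial_{w_i}h_0,$$
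and $h'=(h_1,\dots,h_d)$. With the other variables fixed and $w$ bounded, both $x\mapsto(h_0,h')$ and $y\mapsto(h_0,h')$ are uniformly bi-Lipschitz.

Let
$$\rho(x,y)=\min_{|w|_\infty\le12}\big(|h_0|+|h'|^2\big).$$
For $0<r\le1$,
$$|\{x:\rho(x,y)\le r\}|+|\{y:\rho(x,y)\le r\}|\lesssim r.\tag{2.3}$$
Indeed, if $\rho\le r$, Taylor's formula gives $|h_0|\lesssim r$ and $|h'|\lesssim r^{1/2}$ at one of $O(r^{-d/2})$ points $w\in r^{1/2}\mathbb Z^d$. Each such $w$ accounts for measure $O(r^{1+d/2})$. The Lipschitz bounds also give
$$\rho(x',y')\lesssim\rho(x,y)+r\quad\text{if }|x-x'|+|y-y'|\le r\le1.\tag{2.4}$$

**The $L^2$ estimate.** If $c$ is supported in $U\times\{t>0,\ |\omega|_\infty\le10\}$, then
$$\Big\|\int e^{i\Phi(x,\xi)}c(x,\xi)\,d\xi\Big\|_{L^2_x}\lesssim\Big\|\sup_{x,\ |\alpha|\le n+1}|\partial_x^\alpha c|\Big\|_{L^2_\xi}.\tag{2.5}$$
To see this, expand the square and integrate by parts in $x$, using $|\nabla_x\Phi(x,\xi)-\nabla_x\Phi(x,\eta)|\ge\frac12|\xi-\eta|$. This gains $\langle\xi-\eta\rangle^{-n-1}$, and Schur's test finishes the proof (compare [S, IX.3.1]). In particular $\|T_B\|_{2\to2}\lesssim\|B\|_\infty$.

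**Decomposition of $\mathcal M_s$.** On each orthant, $b\in\mathcal M_s$ is a bounded $s$-Hölder function of $(\log t,\log|\omega_1|,\dots,\log|\omega_d|)$. Mollify in these variables at the scales $2^{-l}/10$ and telescope. Then decompose dyadically in each $|\omega_i|$. With $|\nu|=\sum\nu_i$, this gives
$$B=t^m\sum_{l\ge0}\ \sum_{\nu\in\mathbb Z_{\ge0}^d}2^{-ls+\theta|\nu|}\,b_{l,\nu}.\tag{2.6}$$
Each $b_{l,\nu}$ is supported in $\{t\ge2,\ 2^{1-\nu_i}\le|\omega_i|\le2^{3-\nu_i}\text{ for all }i\}$ and satisfies
$$\Big|(t\partial_t)^{\alpha_0}\prod_i(\omega_i\partial_{\omega_i})^{\alpha_i}b_{l,\nu}\Big|\le C_\alpha2^{l|\alpha|}.\tag{2.7}$$

## 3. Kernel and Hardy space estimates

Let $0\le k\le j$ and $I\subset\{1,\dots,d\}$. Consider bounded functions $B_j$ supported in $\Gamma_j$, with $|\omega_i|\le8\cdot2^{-k/2}$ on the support for each $i\notin I$. Define the commuting vector fields
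$$X_0=2^k\partial_t,\qquad X_i=2^{k/2-j}\partial_{\omega_i}\ \ (i\in I),\qquad X_i=2^{k-j}\omega_i\partial_{\omega_i}\ \ (i\notin I).$$
Put
$$[B_j]_{k,I}=2^{-k/2}\sum_{|\alpha|\le n+2}\|X^\alpha B_j\|_{L^2(d\xi)}\quad(k\ge1),\qquad [B_j]_{0,I}=\|B_j\|_{L^2(d\xi)}.$$
We omit $I$ when $I=\{1,\dots,d\}$. For a unit cube $Q$, let
$$\|K\|_*=\sup_y\int|K(x,y)|\,dx+\sup_x\int_Q|K(x,y)|\,dy .$$
No constant below depends on $Q$.

**Lemma 1.** *Fix $k$ and $I$, and let $B=\sum_{j\ge k}B_j$. Then*
$$\|K_B\|_*\lesssim\Big(\sum_j[B_j]_{k,I}^2\Big)^{1/2}.$$
*If $k\ge1$ and $I=\{1,\dots,d\}$, the same bound holds for $(2^k\rho)^{1/2}K_B$.*

*Proof.* For $k=0$, use Cauchy–Schwarz together with (2.5) in $x$ or Plancherel's theorem in $y$.

Let $k\ge1$ and $\delta=2^{-k}$. Take a smooth partition of unity $\psi_w$ at scale $\delta^{1/2}$ in the variables $\omega_i$, $i\in I$. The centres satisfy $w_i\in\delta^{1/2}\mathbb Z$ for $i\in I$ and $w_i=0$ otherwise. Only $O(\delta^{-|I|/2})$ centres matter. Let $K_w=K_{\psi_wB}$.

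Consider the constant vector fields
$$V_0=\delta^{-1}(w,1)\cdot\nabla_\xi,\qquad V_i=\delta^{-1/2}\partial_{\xi_i}\quad(i\in I).$$
In the coordinates $\tau=\delta t$, $u=\delta^{-1/2}(\omega-w)$, they are
$$V_0=\partial_\tau-\tau^{-1}u\cdot\nabla_u,\qquad V_i=\tau^{-1}\partial_{u_i}.$$
On the support of $\psi_wB_j$ we have $\tau\sim2^{j-k}\ge1$ and $|u|\lesssim1$. Hence the $V$'s are linear combinations of the $X$'s, with coefficients that are bounded together with all their $X$-derivatives.

Moreover $tG=\tau\tilde G(x,u)$, where $\tilde G=\delta^{-1}G(x,w+\delta^{1/2}u,w)$ is bounded with all its derivatives. So for $|\alpha|\ge1$ the function $V^\alpha(tG)$ and all its $x$-derivatives are bounded.

Let $Z=(\delta^{-1}h_0,(\delta^{-1/2}h_i)_{i\in I})$. By (2.2) and integration by parts, for $|\alpha|\le n+2$,
$$Z^\alpha K_w=(2\pi)^{-n}a(x)\int e^{i\Phi-iy\cdot\xi}c_\alpha(x,\xi)\,d\xi,\qquad c_\alpha=e^{-itG}(iV)^\alpha\big(e^{itG}\psi_wB\big).$$
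The function $c_\alpha$ does not depend on $y$. It and its $x$-derivatives are bounded by a constant times
$$F_w=1_{\operatorname{supp}\psi_w}\sum_j\sum_{|\alpha'|\le n+2}|X^{\alpha'}B_j|.$$
By (2.5) and Plancherel's theorem,
$$\|(1+|Z|)^{n+2}K_w\|_2\lesssim\|F_w\|_2,$$
both in $x$ for fixed $y$ and in $y$ for fixed $x$.

The $L^2$ norm of $(1+|Z|)^{-n-1}$ over $x\in U$ or over $y\in Q$ is $O(\delta^{1/2+|I|/4})$, because each $h_i$ with $i\notin I$ ranges over an interval of bounded length. Cauchy–Schwarz, first in space and then in $w$, gives
$$\sum_w\|(1+|Z|)K_w\|_*\lesssim\delta^{1/2+|I|/4}\sum_w\|F_w\|_2\lesssim\delta^{1/2}\Big(\sum_w\|F_w\|_2^2\Big)^{1/2}.$$
The sets $\Gamma_j\cap\operatorname{supp}\psi_w$ have bounded overlap, so the first claim follows. If $I$ is full, then $(2^k\rho)^{1/2}\lesssim1+|Z|$ for each $w$, which gives the second. ∎

Let $\mathcal N(B)$ be the sum of the norms of $T_B:H^1\to L^1$ and $T_B^*:H^1\to L^1(Q)$.

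**Lemma 2.**

*(a) For fixed $k$ and $I$,*
$$\mathcal N\Big(\sum_{j\ge k}B_j\Big)\lesssim\sup_j[B_j]_{k,I}.$$

*(b) Let $0\le l<L$ be integers. Suppose $[B_j]_{j-l}\le A$ and $\|B_j\|_\infty\le A2^L2^{-jd/2}$ for $j>l$. Then*
$$\mathcal N\Big(\sum_{j>l}B_j\Big)\lesssim LA .$$

*Proof.* Let $P_j=\chi(2^{-j}D)$, where $\chi\in C_c^\infty(\mathbb R^n\setminus0)$ is real and equals $1$ on a large annulus. Then $T_{B_j}=T_{B_j}P_j$.

Since $|\nabla_x\Phi|\sim|\xi|$, nonstationary phase gives $\|(1-P_j)(ae^{i\Phi(\cdot,\xi)})\|_\infty\lesssim2^{-2j}$ for $\xi\in\Gamma_j$. By Plancherel's theorem,
$$\|T_{B_j}^*(1-P_j)f\|_{L^1(Q)}\lesssim2^{-2j}\|B_j\|_2\|f\|_1\le2^{-j}[B_j]_{k,I}\|f\|_1 .$$
These errors are summable in $j$. Lemma 1, (2.3), (2.4) and the $L^2$ operator bound are symmetric in $x$ and $y$. The following arguments therefore apply to the adjoint as well.

(a) For fixed $y$, apply Lemma 1 to the symbol $\sum_jP_jf(y)B_j$. This gives
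$$\Big\|\sum_jT_{B_j}P_jf\Big\|_1\lesssim\sup_j[B_j]_{k,I}\int\Big(\sum_j|P_jf(y)|^2\Big)^{1/2}dy .$$
The integral is $O(\|f\|_{H^1})$ by the Littlewood–Paley inequality.

(b) Let $f$ be an atom on the ball with centre $y_0$ and radius $r$. By Lemma 1,
$$\|T_{B_j}f\|_1\lesssim A\|P_jf\|_1\lesssim A\min(1,2^jr).$$
If $r\ge1$, we also have $\|T_{B_j}f\|_1\lesssim\|B_j\|_\infty\|f\|_2\lesssim A2^L2^{-j/2}$. The sum over $j\ge1$ is then $O(LA)$.

Let $r<1$, and put $E=\{x\in U:\rho(x,y_0)\le Cr\}$ with $C$ large. By (2.3),
$$\|T_{B_j}f\|_{L^1(E)}\lesssim r^{1/2}\|B_j\|_\infty r^{-n/2}\le A2^L(2^jr)^{-d/2}.$$
For $x\in U\setminus E$ and $y\in\operatorname{supp}f$, (2.4) gives $\rho(x,y)\gtrsim r$. The weighted part of Lemma 1 then gives
$$\|T_{B_j}f\|_{L^1(E^c)}\lesssim A(2^{j-l}r)^{-1/2}.$$
Altogether,
$$\|T_{B_j}f\|_1\lesssim A\min\{2^jr,\ 1,\ 2^L(2^jr)^{-1/2}\},$$
and the sum over $j$ is $O(LA)$. ∎

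We use Fefferman–Stein interpolation [FS] in the following form. Suppose $B^z$ is a bounded analytic family on $0\le\operatorname{Re}z\le1$, with $\|B^{iu}\|_\infty\lesssim1$ and $\mathcal N(B^{1+iu})\lesssim\langle u\rangle^NA$. Then
$$T_{B^{2\gamma}}\text{ is $p$-bounded with norm }O(A^{2\gamma}).\tag{3.1}$$
For $p>2$ one interpolates the adjoints and dualizes.

## 4. The strong bounds

### Sufficiency in Theorem A

Let $k=\max(j-l,0)$ and $I=I(k,\nu)=\{i:\nu_i\le k/2\}$. For any smooth $\tilde\beta$ supported in $[\frac12,2]$,
$$\big[2^{-jd/2}\tilde\beta(2^{-j}t)\,b_{l,\nu}\big]_{k,I}\lesssim\|\tilde\beta\|_{C^{n+2}}\,2^{(\min(l,j)-|\nu|)/2}.\tag{4.1}$$
Indeed, the support has measure $O(2^{jn-|\nu|})$. For $k\ge1$, (2.7) shows that $X_0$ and the $X_i$ with $i\notin I$ cost $2^{k-j+l}=1$ each. The $X_i$ with $i\in I$ cost $2^{k/2-j+l+\nu_i}=2^{\nu_i-k/2}\le1$.

**Case $s>\gamma$.** We may take $m=-d\gamma$. Fix $l$ and $\nu$, and put
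$$L=1+l+|\nu|,\qquad B^z=t^{-zd/2}b_{l,\nu}.$$
On $\operatorname{Re}z=1$, estimate each piece $\beta_jB^z$ with $j\le2L$ by Lemma 1 and (4.1). For $j>2L$ the set $I$ is full, and Lemma 2(b) applies. Hence
$$\mathcal N(B^{1+iu})\lesssim\langle u\rangle^{n+2}L\,2^{(l-|\nu|)/2}.$$
By (3.1) and (2.6), the norm of $T_B$ is at most a constant times
$$\sum_{l,\nu}L\,2^{-l(s-\gamma)}2^{-|\nu|(\gamma-\theta)}<\infty .$$

**Case $s<\gamma$.** Take $m=s-n\gamma$. We regroup (2.6) according to $k$. Put
$$b^k_{j,\nu}=b_{j-k,\nu}\quad(1\le k\le j),\qquad b^0_{j,\nu}=\sum_{l\ge j}2^{(j-l)s}b_{l,\nu},$$
and
$$B^z_{k,\nu}=\sum_{j\ge k}2^{-z(jn-k-|\nu|)/2}(2^{-j}t)^m\beta_j\,b^k_{j,\nu}.$$
On $\operatorname{Re}z=0$ these functions are uniformly bounded. On $\operatorname{Re}z=1$, (4.1) and Lemma 2(a) give $\mathcal N(B^z_{k,\nu})\lesssim1$. Since
$$B=\sum_{k,\nu}2^{-k(\gamma-s)}2^{-|\nu|(\gamma-\theta)}B_{k,\nu}^{2\gamma},$$
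the result follows from (3.1).

**Case $s=\gamma$.** If $m<-d\gamma$, then $m\le s'-n\gamma$ for some $0<s'<\gamma$. Apply the previous case.

**Removing the cube.** Suppose $\sigma$ is smooth and all $\partial_\xi^\alpha\sigma$ lie in the class. Return to the original operator, and first suppose that $\sigma$ vanishes for $|\xi|\le1$.

If $f$ is supported in the unit cube centred at $z$, write $\hat f=e^{-iz\cdot\xi}\,\widehat{f(\cdot+z)}$ and integrate by parts with $(1-\Delta_\xi)^n$. This expresses $\langle z\rangle^{2n}Tf$ as a finite sum of fixed operators of the same class, applied to the functions $(y-z)^\alpha f(y)$. The norm on this cube is thus $O(\langle z\rangle^{-2n})$, and we can sum over $z\in\mathbb Z^n$.

For the low-frequency part, write $e^{i\Phi}=1+(e^{i\Phi}-1)$ and decompose the second term dyadically at $\xi=0$. The kernel is bounded by a constant times
$$\langle y\rangle^{-n-1}+\sum_{j\le1}2^{j(n+1)}(1+2^j|y|)^{-n-2}\lesssim\langle y\rangle^{-n-1}.$$
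It has compact support in $x$, so this part is bounded on every $L^p$. ∎

### Sufficiency in Theorem C

By (3.1), it suffices to bound $\mathcal N(t^{-d/2}b)$ by the $\mathcal B_{s,1/2}$ norm of $b$. Indeed, multiplying $b$ by $t^{iu}$ costs only $O(\langle u\rangle)$ in that norm.

Let $B_j=t^{-d/2}\beta_jb$ for $j\ge1$. Translation in $\omega$ is a linear shear in $\xi$. So for $|u|,|v|\lesssim1$,
$$\|B_j(e^ut,\omega+v)-B_j(t,\omega)\|_{L^2(d\xi)}\lesssim2^{j/2}\big(|u|^s+|v|^{1/2}\big).\tag{4.2}$$
For $1\le k\le j$, let $\mathcal E_k$ be mollification in $(\log t,\omega)$ at the scales $(2^{k-j}/10,\ 2^{k/2-j})$. Write $B_j=\sum_{k=0}^jB_{j,k}$, where
$$B_{j,0}=(1-\mathcal E_1)B_j,\qquad B_{j,k}=(\mathcal E_k-\mathcal E_{k+1})B_j\ \ (0<k<j),\qquad B_{j,j}=\mathcal E_jB_j .$$
For $0<k<j$, the kernel of $\mathcal E_k-\mathcal E_{k+1}$ and its scaled derivatives have integral zero and bounded $L^1$ norm. Hence (4.2) gives
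$$[B_{j,k}]_k\lesssim2^{(j-k)/2}\big(2^{(k-j)s}+2^{k/4-j/2}\big)=2^{-(s-1/2)(j-k)}+2^{-k/4}.$$
The same bound holds for $k=0$ by (4.2), and for $k=j$ because $\|B_j\|_2\lesssim2^{j/2}$. Also $\|B_{j,k}\|_\infty\lesssim2^{-jd/2}$.

Let $\epsilon=\min(s-\frac12,\frac14)$. For fixed $k$, the terms with $j\ge2k$ contribute $O(2^{-\epsilon k})$ by Lemma 2(a). For fixed $l=j-k$, the remaining terms contribute $O((l+1)2^{-\epsilon l})$ by Lemma 2(b) with $L=l+1$. Both bounds are summable. ∎

## 5. The weak type bound

### Approximation by averages

Let $H(x,w)=\nabla_\omega^2\phi(x,w)$, with eigenvalues $H_1,\dots,H_d$. For $\varepsilon\ge0$ put
$$\Delta_\varepsilon(x,w)=\prod_{r=1}^d\Big(\frac{\varepsilon+iH_r}{2\pi}\Big)^{1/2},$$
with principal square roots. For $\psi(x,w)$ supported in a fixed compact set, define the damped average of [T],
$$A_\psi f(x)=\int\Delta_0(x,w)\,\psi(x,w)\,f(Y(x,w))\,dw .$$

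**Lemma 3.** *There are $c>0$ and $N$, depending only on $n$, with the following property. Let $\lambda\ge1$, and let $\mu$ be smooth and supported in $\{\frac12\le\eta_n\le2,\ |\eta'|_\infty\le200\}$. Let $T_\lambda$ have phase $\Phi$ and symbol $t^{-d/2}\psi(x,\omega)\mu(\nabla_x\Phi/\lambda)$. Then*
$$\|T_\lambda-\mu(D/\lambda)A_\psi\|_{L^1\to L^1}\lesssim\lambda^{-c}\|\psi\|_{C^N}\|\mu\|_{C^N}.$$

*Proof.* Normalize both $C^N$ norms to be $1$. Put $\kappa=\lambda^{-1/(8d+24)}$. Let $\chi$ denote a smooth cutoff equal to $1$ on the unit ball and supported in its double. Define
$$\chi_\kappa=\chi(\det H/\kappa),\qquad\chi_0=1-\chi_\kappa,\qquad q_\varepsilon=\chi_\varepsilon\Delta_\varepsilon\psi\quad(\varepsilon\in\{0,\kappa\}).$$
On the support of $q_\varepsilon$ we have $\|(\varepsilon+iH)^{-1}\|\lesssim\kappa^{-1}$. We also have
$$\partial\Delta_\varepsilon=\tfrac12\Delta_\varepsilon\operatorname{tr}\big((\varepsilon+iH)^{-1}i\,\partial H\big),\qquad|\det(\kappa+iH)|\le|\det H|+C\kappa .$$
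It follows that
$$|\partial_{x,w}^\alpha q_\varepsilon|\lesssim\kappa^{-|\alpha|},\qquad|q_\kappa|+|q_0-\Delta_0\psi|\lesssim\kappa^{1/2}.\tag{5.1}$$
Define
$$E_\varepsilon f(x)=(2\pi)^{-n}\iint e^{i\xi\cdot Y(x,w)-\varepsilon t|\omega-w|^2/2}\,q_\varepsilon(x,w)\,\mu\big(Y_x(x,w)^T\xi/\lambda\big)\hat f(\xi)\,d\xi\,dw .$$
Since $\epsilon_0$ is small, $t\sim\lambda$ and $|\omega|\lesssim1$ on the support of the integrand. All operator norms in this proof are $L^1\to L^1$ norms.

*Step 1: $\|E_\kappa\|\lesssim\kappa^{1/2}$.* Fix $w$. In the kernel, substitute $t=\lambda\tau$ and $t(\omega-w)=(\lambda/\kappa)^{1/2}\zeta$. The phase becomes $\lambda\tau h_0+(\lambda/\kappa)^{1/2}\zeta\cdot h'$, and the Gaussian becomes $e^{-|\zeta|^2/(2\tau)}$. The factor $\mu$ has bounded derivatives in $(\tau,\zeta)$, because $\lambda\kappa\ge1$. The kernel is therefore bounded by a constant times
$$\kappa^{1/2}\,\lambda(\lambda/\kappa)^{d/2}\big(1+\lambda|h_0|+(\lambda/\kappa)^{1/2}|h'|\big)^{-n-1}.$$
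Its $x$-integral is $O(\kappa^{1/2})$.

*Step 2: $\|E_0-\mu(D/\lambda)A_\psi\|\lesssim\kappa^{1/2}+(\kappa\lambda)^{-1}$.* By (5.1), replacing $\Delta_0\psi$ by $q_0$ in $A_\psi$ costs $O(\kappa^{1/2})$. Fix $w$ and $y$, and define $\bar x$ by $Y(\bar x,w)=y$. Suppressing $w$, the two kernels are
$$\frac{q_0(x)\lambda^n}{\det Y_x(x)}\,\check\mu\big(\lambda Y_x(x)^{-1}(Y(x)-Y(\bar x))\big)\quad\text{and}\quad\frac{q_0(\bar x)\lambda^n}{\det Y_x(\bar x)}\,\check\mu\big(\lambda(x-\bar x)\big).$$
With $r=|x-\bar x|$, we have
$$Y_x(x)^{-1}(Y(x)-Y(\bar x))=x-\bar x+O(\min(r^2,\epsilon_0r)).$$
So the difference of the kernels is $O\big(\lambda^n(\kappa^{-1}r+\lambda r^2)(1+\lambda r)^{-n-3}\big)$. Its $x$-integral is $O((\kappa\lambda)^{-1})$.

*Step 3: $\|E_0+E_\kappa-T_\lambda\|\lesssim\lambda^{-1/4}$.* Use (2.2) and substitute $w=\omega+t^{-1/2}\zeta$. Then $E_\varepsilon$ has phase $\Phi$ and symbol $t^{-d/2}J_\varepsilon$, where
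$$J_\varepsilon=\int e^{-\Theta}\mathfrak a\,d\zeta,\qquad\Theta=itG(x,\omega,w)+\tfrac\varepsilon2|\zeta|^2,\qquad\mathfrak a=q_\varepsilon(x,w)\,\mu\big(Y_x(x,w)^T\xi/\lambda\big).$$
In this step, $O_*$ denotes a bound that persists after up to $n+1$ applications of $t\partial_t$ and $\lambda^{-1/2}\partial_\omega$ at fixed $\zeta$.

Since $\nabla_wG=H(x,w)(w-\omega)$, we have exactly
$$\nabla_\zeta\Theta=(\varepsilon+iH(x,w))\zeta .$$
Thus $e^{-\Theta}=-v\cdot\nabla_\zeta e^{-\Theta}$, where $v=(\varepsilon+iH(x,w))^{-1}\zeta/|\zeta|^2$.

On the support of $\mathfrak a$ we have $|\zeta|\lesssim\lambda^{1/2}$. So each $\zeta$-derivative of $v$ or $\mathfrak a$ costs $O((\kappa|\zeta|)^{-1})$, and each integration by parts gains $(\kappa|\zeta|)^{-2}$. Each derivative in the definition of $O_*$ costs at most a fixed power of $\lambda$. Hence the part of $J_\varepsilon$ carrying the factor $1-\chi(\kappa^2\zeta)$ is $O_*(\lambda^{-1})$.

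For $|\zeta|\le2\kappa^{-2}$, put $\Theta_0=\frac12(\varepsilon+iH(x,\omega))\zeta\cdot\zeta$. Taylor's formula and (5.1) give
$$\Theta-\Theta_0=O_*(\lambda^{-1/2}\kappa^{-6}),\qquad\mathfrak a-\mathfrak a|_{\zeta=0}=O_*(\lambda^{-1/2}\kappa^{-3}),\qquad e^{-\Theta_0}=O_*(1).$$
Since $\lambda^{-1/2}\kappa^{-6-2d}=\lambda^{-1/4}$, we obtain
$$J_\varepsilon=\mathfrak a|_{\zeta=0}\int e^{-\Theta_0}\chi(\kappa^2\zeta)\,d\zeta+O_*(\lambda^{-1/4}).$$
The same integration by parts removes this last cutoff at a cost $O_*(\lambda^{-1})$. The full Gaussian or Fresnel integral equals $1/\Delta_\varepsilon(x,\omega)$. Finally, $Y_x(x,\omega)^T\xi=\nabla_x\Phi$. Therefore
$$J_0+J_\kappa=\psi(x,\omega)\,\mu(\nabla_x\Phi/\lambda)+O_*(\lambda^{-1/4}).$$

It remains to recall the single-scale estimate of [SSS]: a symbol $t^{-d/2}O_*(1)$ supported in $t\sim\lambda$, $|\omega|\lesssim1$ gives an operator of norm $O(1)$. To check it, split the symbol into $O(\lambda^{d/2})$ pieces with $|\omega-w|\lesssim\lambda^{-1/2}$, and absorb $e^{itG}$ into each piece using (2.2). The substitution $t=\lambda\tau$, $t(\omega-w)=\lambda^{1/2}\zeta$ bounds each kernel by
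$$C\lambda\big(1+\lambda|h_0|+\lambda^{1/2}|h'|\big)^{-n-1},$$
whose $x$-integral is $O(\lambda^{-d/2})$. This completes Step 3, and the three steps prove the lemma. ∎

### Sufficiency in Theorem B

Suppose first that $s\le\frac12$ and $m<s-\frac n2$. Then Lemma 1, (4.1) and (2.6) give
$$\|T_B\|_{L^1\to L^1}\lesssim\sum_{j,l,\nu}2^{j(m+d/2)}\,2^{-ls+\min(l,j)/2}\,2^{(\theta-1/2)|\nu|}<\infty .$$

Now let $s>\frac12$ and $m=-d/2$. By (2.6) and the first inequality in (2.1), it suffices to prove
$$\|T_{t^{-d/2}b_{l,\nu}}\|_{L^1\to L^{1,\infty}}\lesssim L^2\,2^{(l-|\nu|)/2},\qquad L=1+l+|\nu|.\tag{5.2}$$
Let $M=M(n)$ be a large integer. By Lemma 1 and (4.1), the frequencies $j\le ML$ contribute $O(L2^{(l-|\nu|)/2})$, even as an operator on $L^1$. It remains to treat $b^\sharp=b_{l,\nu}\sum_{j>ML}\beta_j$.

**Separation of variables.** For $|\omega|_\infty\le10$ we have $\frac12\le\partial_{x_n}\phi\le2$. Put
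$$F(\tau,x,\omega)=a(x)\,b^\sharp\big(\tau/\partial_{x_n}\phi(x,\omega),\ \omega\big).$$
Then $a(x)b^\sharp(t,\omega)=F(\partial_{x_n}\Phi,x,\omega)$, and (2.7) gives
$$|(\tau\partial_\tau)^r\partial_{x,\omega}^\alpha F|\lesssim2^{lr}2^{L|\alpha|}.$$
Take a smooth partition of unity in $(x,\omega)$ on boundedly overlapping cubes $R$ of side $2^{-L}$. Only $O(2^{2nL})$ cubes meet the support of $F$. Expand each piece in a Fourier series in $(x,\omega)$ on the double of $R$. This gives
$$F=\sum_{\mathbf k\in\mathbb Z^{2n-1}}\sum_Rg_{R,\mathbf k}(\tau)\,\psi_{R,\mathbf k}(x,\omega).$$
Here $\psi_{R,\mathbf k}$ is an exponential times a cutoff to the double of $R$. The coefficient $g_{R,\mathbf k}$ is supported in $\tau\ge2^{ML-1}$. For any fixed $N'$,
$$|(\tau\partial_\tau)^rg_{R,\mathbf k}|\lesssim2^{lr}\langle\mathbf k\rangle^{-N'},\qquad\|\psi_{R,\mathbf k}\|_{C^N}\lesssim(2^L\langle\mathbf k\rangle)^N.\tag{5.3}$$
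Since $2^{-L}\le2^{-\nu_i}$, the function $\sum_R|\psi_{R,\mathbf k}|$ is bounded and supported where $|\omega_i|\lesssim2^{-\nu_i}$ for all $i$. Changing variables $y=Y(x,w)$ for each $w$ gives
$$\sum_R\|A_{\psi_{R,\mathbf k}}f\|_1\lesssim2^{-|\nu|}\|f\|_1.\tag{5.4}$$

**Factorization.** Choose $\tilde\chi\in C_c^\infty((-200,200)^d)$ equal to $1$ on $[-100,100]^d$. For fixed $R$ and $\mathbf k$, set
$$\mu_j(\eta)=\beta(\eta_n)\,g_{R,\mathbf k}(2^j\eta_n)\,\tilde\chi(\eta'),\qquad S_{R,\mathbf k}=\sum_{j\ge ML-2}\mu_j(2^{-j}D).$$
On the support of $\psi_{R,\mathbf k}$ we have $g_{R,\mathbf k}(\partial_{x_n}\Phi)=\sum_j\mu_j(2^{-j}\nabla_x\Phi)$. Lemma 3 and (5.3) therefore give
$$\Big\|T_{t^{-d/2}b^\sharp}-\sum_{\mathbf k,R}S_{R,\mathbf k}A_{\psi_{R,\mathbf k}}\Big\|_{L^1\to L^1}\lesssim2^{(2n+2N-cM)L}\le2^{-L},\tag{5.5}$$
once $M$ is large enough.

**The singular integrals.** Each $\mu_j$ is rough in only one variable. Cauchy–Schwarz and Plancherel's theorem in that variable, together with (5.3), give
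$$\int(1+2^{-l}|x|)\big(|\check\mu_j|+|\nabla\check\mu_j|\big)\,dx\lesssim2^{l/2}\langle\mathbf k\rangle^{-N'}.$$
Hence the kernel $\mathcal K$ of $S_{R,\mathbf k}$ satisfies
$$\int_{|x|>2|y|}|\mathcal K(x-y)-\mathcal K(x)|\,dx\lesssim2^{l/2}\langle\mathbf k\rangle^{-N'}\sum_j\min\Big\{2^j|y|,\ 1,\ \frac{2^l}{2^j|y|}\Big\}\lesssim L2^{l/2}\langle\mathbf k\rangle^{-N'}.$$
The $L^2$ norm of $S_{R,\mathbf k}$ is $O(\langle\mathbf k\rangle^{-N'})$. By the Calderón–Zygmund theorem [S, Ch. I], its weak $(1,1)$ norm is $O(L2^{l/2}\langle\mathbf k\rangle^{-N'})$.

**Summation.** The logarithm of the number of cubes $R$ is $O(L)$. The second inequality in (2.1) and (5.4) therefore give
$$\Big\|\sum_RS_{R,\mathbf k}A_{\psi_{R,\mathbf k}}f\Big\|_{1,\infty}\lesssim L^2\,2^{l/2}2^{-|\nu|}\langle\mathbf k\rangle^{-N'}\|f\|_1 .$$
Sum over $\mathbf k$ using the first inequality in (2.1), and add (5.5). This proves (5.2). ∎

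## 6. Necessity

Fix $a\in C_c^\infty$ equal to $1$ on $|x|\le10$. We use symbols $a(x)|\xi|^mb(\xi)$ with $b$ supported in $|\xi|\ge1$. It suffices to treat $\theta=0$.

If every symbol in a class gave a bounded operator, the closed graph theorem would make the bound uniform over bounded sets of $b$. This applies to $L^{1,\infty}$ too. So it is enough to find bounded families of symbols with unbounded operator norms.

**Example 1: radial roughness.** Let $\Phi=x\cdot\xi-|\xi|$ and $1\le p<2$. Take a radial $f_0\in C_c^\infty$ with mean zero and $\hat f_0\neq0$ on $\frac12\le|\xi|\le2$. Put $f=\lambda^nf_0(\lambda\,\cdot)$, so that $\|f\|_p\sim\lambda^{n-n/p}$ and $\|f\|_{H^1}\sim1$.

Given a bounded function $u$, define $b(\xi)=g(|\xi|/\lambda)$ by
$$r^{m+d/2}g(r)\hat f_0(r)=\beta(r)u(r).$$
The asymptotics of the Fourier transform of spherical measure give, for $\frac12\le|x|\le3$,
$$Tf(x)=c\,\lambda^{m+\frac{n+1}2}|x|^{-d/2}\Big[\widehat{\beta u}\big(\lambda(1-|x|)\big)+c'\,\widehat{\beta u}\big(\lambda(1+|x|)\big)+O(\lambda^{-1}\|u\|_\infty)\Big],$$
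with $c\ne0$.

For $u=1$, the bracket has modulus $\gtrsim1$ on a shell of width $\sim\lambda^{-1}$. So $p$-boundedness forces $m\le-d\gamma$, and weak type $(1,1)$ forces $m\le-d/2$.

Now let $s\le\gamma$. We adapt the classical counterexample for the Bernstein–Szász theorem. Let $\epsilon_k=\pm1$ be the Rudin–Shapiro signs [R], which satisfy $|\sum_{k\le K}\epsilon_ke^{ikr}|\lesssim K^{1/2}$ for all $K$ and $r$. For a large fixed $M$, take
$$u(r)=\sum_{1\le k\le\lambda/M}\epsilon_kk^{-s-1/2}e^{-iMkr}.$$
By partial summation, the block $k\sim2^l$ is $O(2^{-ls})$ and has derivative $O(M2^{l(1-s)})$. Hence $\|u\|_\infty\lesssim1$, and $u$ is $s$-Hölder uniformly in $\lambda$. So $b$ is bounded in $\mathcal M_s\cap\mathcal B_{s,s}$.

On the shell $|\lambda(|x|-1)-Mk|\le c_0$, with $c_0$ small, the $k$-th term contributes $\gtrsim k^{-s-1/2}\ge M/\lambda$ to the bracket. For large $M$ it dominates all the other terms, by the rapid decay of $\hat\beta$. Therefore
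$$\frac{\|Tf\|_p}{\lambda^{n-n/p}}\gtrsim\lambda^{m+d\gamma}\Big(\sum_{k\le\lambda/M}k^{-(s+1/2)p}\Big)^{1/p}\sim\begin{cases}\lambda^{m+d\gamma}(\log\lambda)^{1/p},&s=\gamma,\\ \lambda^{m+n\gamma-s},&s<\gamma.\end{cases}$$
This proves necessity in Theorem A for $p<2$. It also proves the failure of Theorem C for $\mathcal B_{1/2,1/2}$.

For $p>2$, use the phase $x\cdot\xi+|\xi|$ and the symbol $a|\xi|^m\bar b$. Its adjoint, applied to $f$, agrees on $|x|\le3$ with the function just estimated. Covering that ball by finitely many unit cubes and using duality gives the same conditions.

**Example 2: angular roughness.** Let $\Phi=x\cdot\xi$ and
$$q(\xi)=\omega_1+\tfrac12(\omega_2^2+\dots+\omega_d^2).$$
This function is homogeneous of degree zero, and its $n\times n$ Hessian at $e_n$ is nonsingular. Choose a smooth $\chi$ supported near $e_n$ with $\chi(e_n)=1$. Put
$$b(\xi)=\sum_{j=J}^{2J}\pm2^{-js}\chi(2^{-j}\xi)\,e^{-i2^jq(\xi)}.$$
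The terms have disjoint supports. The $j$-th term and its $t\partial_t$-derivative are $O(2^{-js})$, and its $\omega$-derivatives are $O(2^{j(1-s)})$. So $b$ is bounded in $\mathcal M_s\cap\mathcal B_{1,s}$, uniformly in $J$ and in the signs.

By stationary phase, for large $J$ the inverse Fourier transform of the $j$-th term of $|\xi|^mb$ has modulus $\sim2^{j(m+n/2-s)}$ on a fixed ball about $\nabla q(e_n)=e_1$.

Take $m=s-n/2$, and choose $f$ with $\|f\|_1\lesssim1$ and $\hat f=1$ on the support of $b$. The Khintchine and Paley–Zygmund inequalities, together with Fubini's theorem, give a choice of signs for which $|Tf|\gtrsim\sqrt J$ on a set of measure $\gtrsim1$. So weak type $(1,1)$ fails at this order, and hence at all larger orders. This completes the proof of Theorem B. The case $s=\frac12$ gives the failure of weak type for $\mathcal B_{1,1/2}$.

Finally take $m=-d/2$ and $s<\frac12$, and keep only the $j$-th term. We can choose $f$ as above with $\|f\|_{H^1}\lesssim1$, while $\|Tf\|_1\gtrsim2^{j(1/2-s)}$. So the $H^1\to L^1$ bound fails for $\mathcal B_{1,s}$. This completes the proof of Theorem C. ∎
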